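\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\def\op{{\mathtt{op}}}
\def\Sph{{\mathbb S^2}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}

\begin{document}

\title{Sharp Hausdorff--Young inequalities\\ and Fourier multipliers on SU(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $1<p\le 2\le q<\infty$ and with all endpoints included, which power-weighted sums of Schatten norms of the symbol control the $L^p$--$L^q$ norm of a Fourier multiplier on SU(2). This improves the bounds of Akylzhanov, Nursultanov and Ruzhansky, and the later bound of Akylzhanov and Ruzhansky, by powers of the dimension of the representation. The main tool is an optimal Hausdorff--Young inequality with critical exponent $p=10/7$. It is deduced from an endpoint bilinear estimate for spherical harmonics on $\mathbb S^3$, of which we give a direct proof.
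\end{abstract}

\section{Introduction}

Let $1<p\le 2\le q<\infty$ and put $\frac1r=\frac1p-\frac1q$. On the circle, every sequence in the weak space $\ell^{r,\infty}(\mathbb Z)$ is a Fourier multiplier from $L^p$ to $L^q$. This is the periodic form of a theorem of H\"ormander \cite{Ho}. Dirichlet kernels show that no better condition can be stated in terms of the distribution function of the sequence.

Here we look for the best size conditions on the group $G={\rm SU(2)}$. We label its irreducible representations by their dimension $n=2l+1$, so that a Fourier multiplier $A$ is given by
$$\widehat{Af}(n)=\sigma(n)\widehat f(n),\qquad \sigma(n)\in\CC^{n\times n},\quad n=1,2,\dots$$
Our starting point is the following result of Akylzhanov, Nursultanov and Ruzhansky.

\begin{thm}[\cite{ANR}]\label{T:ANR}
For every Fourier multiplier $A$ on {\rm SU(2)},
\begin{equation}\label{ANR}
\sup_n n^{\frac1r-2}|\Tr\sigma(n)|\lesssim\|A\|_{p\to q}\lesssim
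\sup_{s>0}s\Big(\sum_{\|\sigma(n)\|_\op>s}n^2\Big)^{\frac1r}.
\end{equation}
\end{thm}

The upper bound was extended to compact homogeneous manifolds in \cite{ANR2}. Akylzhanov and Ruzhansky \cite{AR} then proved a theorem on unimodular groups, which on SU(2) reads
\begin{equation}\label{AR}
\|A\|_{p\to q}\lesssim\sup_{s>0}s\Big(\sum_n n\,d_n(s)\Big)^{\frac1r}.
\end{equation}
Here $d_n(s)$ is the number of singular values of $\sigma(n)$ exceeding $s$. See \cite{Zh,RT} for generalisations and \cite{Nu} for refinements in the commutative case. To our knowledge, \eqref{AR} is the best bound available for general matrix symbols. More is known for the projection onto the spherical harmonics of one degree, by the work of Sogge \cite{So} and of Kwon and Lee \cite{KL}.

To describe our results, put
\begin{equation}\label{kappa}
\kappa_0=\max\Big\{\frac2r-1,\ \frac14+\frac1{2p'}-\frac2q,\ \frac14+\frac1{2q}-\frac2{p'}\Big\},\qquad \kappa=\max\{\kappa_0,0\}.
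\end{equation}
Note that $\kappa<\frac1r$ whenever $p<q$. Let $N$ run over $1,2,4,\dots$, write $n\sim N$ for $N\le n<2N$, and let $S^b$ be the Schatten class. Our main result, Theorem \ref{T:main}, says that for $1\le a,b\le\infty$ the estimate
\begin{equation}\label{main}
\|A\|_{p\to q}\lesssim\sup_N N^{w}\Big(\sum_{n\sim N}\|\sigma(n)\|_{S^b}^a\Big)^{\frac1a}
\end{equation}
holds for all multipliers if and only if
\begin{equation}\label{cond}
w\ge\frac1r+\max\Big\{0,\ \kappa-\frac1b,\ \frac1r-\frac1a,\ \frac2r-\frac1a-\frac1b\Big\}.
\end{equation}
This implies the upper bound in \eqref{ANR} and improves it for every pair $p<q$. For example, if the symbol consists of a single unitary matrix $\sigma(n)$, then \eqref{ANR} and \eqref{AR} both give $n^{2/r}$, while \eqref{main} gives $n^{1/r+\kappa}$.

Theorem \ref{T:weak} is a weak-type version which contains \eqref{AR} as one extreme case. At the other extreme it gives
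\begin{equation}\label{half}
\|A\|_{p\to q}\lesssim\sup_{s>0}s\Big(\sum_{\|\sigma(n)\|_\op>s}n^{\frac12}\Big)^{\frac2r},\qquad \tfrac43<p\le2\le q<4.
\end{equation}
We also gain a factor $n$ in the lower bound in \eqref{ANR}. If $\kappa=\frac2r-1$, we find exactly which bounds on the numbers $\|\sigma(n)\|_\op$ force $A$ to be bounded (Corollary \ref{C:op}). For the remaining $p,q$, optimality is claimed only within the scale \eqref{main}.

The upper bounds rest on the inequality
\begin{equation}\label{HYend}
n^{\frac3{10}}\|\widehat f(n)\|_{S^{5/3}}\lesssim\|f\|_{10/7},
\end{equation}
a noncommutative counterpart of Fourier restriction to the sphere in $\RR^3$. In the Euclidean problem the critical exponent is $p'=3$; a proof of the restriction conjecture in $\RR^3$ is announced in \cite{OAI}. For matrices it turns out to be $p'=10/3$, because Gaussian beams in all directions can be packed near one great sphere of $\mathbb S^3$. This is a compression phenomenon of the kind found by Bourgain \cite{Bo} and by Minicozzi and Sogge \cite{MS}.

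The number $10/3$ is also the endpoint of Tao's bilinear restriction theorem \cite{Tao}, which builds on the work of Wolff \cite{Wo} and was extended to variable coefficients by S.~Lee \cite{SL}. For the paraboloid the endpoint itself is treated by J.~Lee \cite{JL} and Yang \cite{Ya}, and both leave the variable coefficient case open. We need an endpoint estimate on $\mathbb S^3$, and prove it in Proposition \ref{P:bil}. The transversality that we use is the one exploited by Wolff and Tao, but the proof requires neither wave packets nor induction on scales. The passage to the linear estimate follows the scheme of Tao, Vargas and Vega \cite{TVV}.

Section \ref{S:HY} sets up the notation and states the Hausdorff--Young and Paley inequalities. Lower bounds for multipliers are proved in Section \ref{S:lower} and upper bounds in Section \ref{S:upper}. Section \ref{S:proofs} contains the proofs postponed from Section \ref{S:HY}, and Section \ref{S:int} an interpolation lemma used there.

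We write $x\lesssim y$ for an inequality with a constant depending only on the exponents and on fixed auxiliary choices, and $x\cong y$ if also $y\lesssim x$. The measures on $G$ and $\Sph$ have total mass one. Sums with $a=\infty$ are read as suprema.

\section{Hausdorff--Young and Paley inequalities on SU(2)}\label{S:HY}

We regard $G$ as the sphere of unit quaternions in $\RR^4$, acting on $\CC^2$. The imaginary quaternions form $\RR^3$, with $XY=-X\cdot Y+X\times Y$. We use polar coordinates
$$g=e^{\rho\nu}=\cos\rho+\nu\sin\rho,\qquad 0\le\rho\le\pi,\quad\nu\in\Sph,\qquad dg=\tfrac2\pi\sin^2\rho\,d\rho\,d\nu.$$
The distance between $x$ and $y$ is $\rho(x^{-1}y)$. Let $\pi_n$ be the representation on the symmetric tensors of order $n-1$ over $\CC^2$. Then
$$\widehat f(n)=\int_Gf\pi_n^*\,dg,\qquad f=\sum_nn\Tr(\pi_n\widehat f(n)),\qquad\|f\|_2^2=\sum_nn\|\widehat f(n)\|_{S^2}^2.$$
We say that an operator $T$ has kernel $K$ if $Tf(y)=\int K(x^{-1}y)f(x)\,dx$. Thus $A$ has kernel $\sum_nn\Tr(\pi_n\sigma(n))$.

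For $\omega\in\Sph$ choose measurably a unit vector $\zeta_\omega\in\CC^2$ with $\omega\zeta_\omega=i\zeta_\omega$, and let $e_\omega=\zeta_\omega^{\otimes(n-1)}$ be the corresponding highest weight vector. Put
$$z_\omega(g)=\langle g\zeta_\omega,\zeta_\omega\rangle=\cos\rho+i\,(\omega\cdot\nu)\sin\rho.$$
This function is uniformly distributed on the unit disc, and we have the standard identities
\begin{equation}\label{coh}
\langle\pi_ne_\omega,e_\omega\rangle=z_\omega^{n-1},\quad
|\langle\zeta_\omega,\zeta_{\omega'}\rangle|^2=1-\tfrac14|\omega-\omega'|^2,\quad
n\int_{\Sph} e_\omega e_\omega^*\,d\omega=I.
\end{equation}

The following theorem is the dual form of \eqref{HYend}.

\begin{thm}\label{T:end}
For all $n$ and all $C\in\CC^{n\times n}$,
$$\|\Tr(\pi_nC)\|_{10/3}\lesssim n^{-\frac3{10}}\|C\|_{S^{5/2}}.$$
\end{thm}

It leads to a complete list of mixed-norm Hausdorff--Young inequalities. Put
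$$\beta(p)=\min\Big\{\frac2{p'},\ \frac34-\frac1{2p'}\Big\}.$$

\begin{thm}\label{T:HY}
Let $1<p\le2$ and $1\le a,b\le\infty$. The inequality
\begin{equation}\label{HY}
\Big(\sum_n\big(n^{\frac1{p'}}\|\widehat f(n)\|_{S^b}\big)^a\Big)^{\frac1a}\lesssim\|f\|_p
\end{equation}
holds if and only if $\frac1a\le\frac1{p'}$, $\frac1b\le\beta(p)$ and $\frac1a+\frac1b\le\frac2{p'}$.
\end{thm}

The case $a=b=p'$ is Kunze's inequality \cite{Ku}. The case $p=\frac43$, $a=\infty$, $b=2$ is Sogge's estimate \cite{So} on $\mathbb S^3$. Theorems \ref{T:end} and \ref{T:HY} are proved in Section \ref{S:proofs}. They give a Paley inequality in which the Plancherel weight $n^2$ is replaced by $n^{1/2}$.

\begin{cor}
Let $1<p<2$, $\frac1{p'}<\frac1b<\beta(p)$ and $\frac1a=\frac2{p'}-\frac1b$. If $\varphi>0$ and $M=\sup_{s>0}s\sum_{\varphi(n)\ge s}n^{1/2}<\infty$, then
$$\sum_nn^{\frac12+\frac p{2b}}\|\widehat f(n)\|_{S^b}^p\,\varphi(n)^{1-\frac pa}\lesssim M^{1-\frac pa}\|f\|_p^p.$$
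\end{cor}

\begin{proof}
Give the point $n$ the mass $n^{1/2}$. By \eqref{HY}, the sublinear map $f\mapsto n^{1/(2b)}\|\widehat f(n)\|_{S^b}$ is bounded from $L^p$ to $\ell^a$ for this measure. This remains true if $p$ is varied slightly, with $b$ fixed and $\frac1a=\frac2{p'}-\frac1b$. By the Marcinkiewicz theorem \cite[Ch.~V]{SW}, the map takes $L^p$ to $\ell^{a,p}$. It remains to use the rearrangement inequality, since $a>p$ and $\varphi^*(t)\le M/t$.
\end{proof}

With $b\ge2$ and $\varphi(n)=n^{-3/2}$ one recovers the Hardy--Littlewood inequality $\sum n^{\frac52p-4}\|\widehat f(n)\|_{S^2}^p\lesssim\|f\|_p^p$ of \cite{ANR}, because $\|C\|_{S^2}\le n^{\frac12-\frac1b}\|C\|_{S^b}$.

\section{Lower bounds for Fourier multipliers}\label{S:lower}

In this section we allow $q=\infty$, so that $1<p\le2\le q\le\infty$.

\begin{thm}\label{T:lower}
For every Fourier multiplier $A$,
\begin{equation}\label{low1}
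\sup_nn^{\frac1r-1}|\Tr\sigma(n)|\lesssim\|A\|_{p\to q}.
\end{equation}
If all the matrices $\sigma(n)$ are positive semidefinite, then also
\begin{equation}\label{low2}
\sup_NN^{\frac3r-2}\sum_{n\sim N}\Tr\sigma(n)\lesssim\|A\|_{p\to q}.
\end{equation}
\end{thm}

\begin{proof}
The function $f=z_\omega^{n-1}$ satisfies $\|f\|_s\cong n^{-1/s}$ for $1\le s\le\infty$, and $\langle Af,f\rangle=\frac1n\langle\sigma(n)e_\omega,e_\omega\rangle$. By \eqref{coh}, the mean of the last expression over $\omega$ is $n^{-2}\Tr\sigma(n)$. This gives \eqref{low1}.

Let $H_N$ be the heat operator with symbol $e^{-(n^2-1)/N^2}I$. Its kernel is positive, has integral one and is $O(N^3)$. Hence
\begin{equation}\label{heat}
\|H_N\|_{1\to p}\lesssim N^{3/p'},\qquad\|H_N\|_{q\to\infty}\lesssim N^{3/q}.
\end{equation}
Evaluating the kernel of $H_NAH_N$ at the identity, we get
$$\sum_nne^{-2(n^2-1)/N^2}\Tr\sigma(n)\le\|H_NAH_N\|_{1\to\infty}\lesssim N^{3-\frac3r}\|A\|_{p\to q},$$
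and \eqref{low2} follows.
\end{proof}

The next examples account for the four terms in \eqref{cond}.

\begin{prop}\label{P:ex}
For large $N$ there are multipliers of the following kinds, with $\sigma(n)=0$ for all $n$ not mentioned:
\begin{enumerate}
\item[\rm(i)] $\sigma(N)$ is a rank one orthogonal projection, and $\|A\|_{p\to q}\gtrsim N^{1/r}$;
\item[\rm(ii)] $\sigma(n)$ is such a projection for all $n\sim N$, and $\|A\|_{p\to q}\gtrsim N^{2/r}$;
\item[\rm(iii)] $\sigma(n)=I$ for all $n\sim N$, and $\|A\|_{p\to q}\gtrsim N^{3/r}$;
\item[\rm(iv)] $\|\sigma(N)\|_\op\lesssim1$, and $\|A\|_{p\to q}\gtrsim N^{1/r+\kappa}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) and (ii) take $\sigma(n)=e_\omega e_\omega^*$ with $\omega$ fixed, and write $z=z_\omega$. In case (i), $A$ fixes $z^{N-1}$, which gives the claim. In case (ii), it fixes $f=\sum_{n\sim N}z^{n-1}$. We have $|f|\le|z|^{N-1}\min\{N,2/|1-z|\}$ everywhere, and $|f|\ge N/2$ if $|1-z|\le\frac1{4N}$. So $\|f\|_p\lesssim N^{1-2/p}$ and $\|f\|_q\gtrsim N^{1-2/q}$. Part (iii) follows from \eqref{low2}.

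Part (iv) follows from (i) if $\kappa=0$, and from \eqref{low2} with $\sigma(N)=I$ if $\kappa=\frac2r-1$. The last term of $\kappa_0$ matters only if $q<\infty$, and it is exchanged with the middle one by taking adjoints. So let $\kappa=\frac14+\frac1{2p'}-\frac2q$. Choose a maximal $N^{-1/2}$-separated set $\{\omega_j\}\subset\Sph$ and signs $\varepsilon_j$, and put
$$\sigma(N)=\sum_j\varepsilon_j\,e_{\omega_j}e_{-\omega_j}^*.$$
By \eqref{coh} and Schur's test, the Gram matrices of $\{e_{\omega_j}\}$ and $\{e_{-\omega_j}\}$ have bounded norms. Hence $\|\sigma(N)\|_\op\lesssim1$. Since $\zeta_{-\omega}\perp\zeta_\omega$, averaging over the signs gives
$$\mathbb E\,|\Tr(\pi_N(g)\sigma(N))|^2=\sum_j\big(1-|z_{\omega_j}(g)|^2\big)^{N-1}.$$
For each $\nu$ there are $\gtrsim N^{1/2}$ indices with $|\omega_j\cdot\nu|\le N^{-1/2}$. So the sum is $\gtrsim N^{1/2}$ on the set $|\cos\rho|\le N^{-1/2}$, which has measure $\cong N^{-1/2}$. As $p'\ge2$, Jensen's inequality gives signs for which $\|\Tr(\pi_N\sigma(N))\|_{p'}\gtrsim N^{\frac14-\frac1{2p'}}$. By \eqref{heat},
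$$\|A\|_{p\to q}\gtrsim N^{-\frac3q}\|A\|_{p\to\infty}\gtrsim N^{\frac54-\frac1{2p'}-\frac3q}=N^{\frac1r+\kappa}.$$
\end{proof}

For $\frac32<p<2$ and $q\ge6$, the scalar choice $\sigma(N)=I$ has norm only $\cong N^{1-3/q}$, by \cite{KL}. Thus matrix symbols can be worse than scalar ones by a power of $N$.

\section{Upper bounds for Fourier multipliers}\label{S:upper}

\begin{thm}\label{T:main}
Let $1<p\le2\le q<\infty$, $1\le a,b\le\infty$ and $w\in\RR$, and let $\kappa$ be given by \eqref{kappa}. The estimate \eqref{main} holds for all Fourier multipliers on {\rm SU(2)} if and only if \eqref{cond} is satisfied.
\end{thm}

\begin{proof}
For the four examples of Proposition \ref{P:ex}, the right-hand side of \eqref{main} is at most a constant times $N^w$, $N^{w+1/a}$, $N^{w+1/a+1/b}$ and $N^{w+1/b}$ respectively. So \eqref{cond} is necessary.

For sufficiency, let $A_N$ have symbol $\sigma(n)1_{n\sim N}$, and let $\Delta_N$ be the scalar multipliers given by a smooth dyadic partition of unity in $n$. The Littlewood--Paley theorem states that $\|f\|_s\cong\|(\sum|\Delta_Nf|^2)^{1/2}\|_s$ for $1<s<\infty$; see \cite{SS}. Since $p\le2\le q$, Minkowski's inequality gives
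$$\|Af\|_q^2\lesssim\sum_N\|A\Delta_Nf\|_q^2,\qquad\sum_N\|\Delta_Nf\|_p^2\lesssim\|f\|_p^2.$$
Each $\Delta_N$ meets boundedly many dyadic blocks, so
\begin{equation}\label{LP}
\|A\|_{p\to q}\lesssim\sup_N\|A_N\|_{p\to q}.
\end{equation}

Suppose first that
\begin{equation}\label{seg}
w=\tfrac1r,\qquad\kappa\le\tfrac1b\le\tfrac1r,\qquad\tfrac1a+\tfrac1b=\tfrac2r.
\end{equation}
From the definitions, $\kappa=\max\{0,1-\beta(p)-\beta(q')\}$. So we can choose $\frac1{b_1}\in[\frac1{p'},\beta(p)]$ and $\frac1{b_2}\in[\frac1q,\beta(q')]$ with $\frac1b+\frac1{b_1}+\frac1{b_2}=1$. Put $\frac1{a_1}=\frac2{p'}-\frac1{b_1}$ and $\frac1{a_2}=\frac2q-\frac1{b_2}$. Then $\frac1a+\frac1{a_1}+\frac1{a_2}=1$. Now
$$\langle A_Nf,h\rangle=\sum_{n\sim N}\Tr\Big(n^{\frac1r}\sigma(n)\cdot n^{\frac1{p'}}\widehat f(n)\cdot n^{\frac1q}\widehat h(n)^*\Big).$$
H\"older's inequality and Theorem \ref{T:HY}, applied to $f\in L^p$ and $h\in L^{q'}$, give \eqref{main}.

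For general $a,b$, let $\frac1{b_0}$ be the point of $[\kappa,\frac1r]$ nearest to $\frac1b$, and let $\frac1{a_0}=\frac2r-\frac1{b_0}$. By H\"older's inequality, passing from $(a_0,b_0)$ to $(a,b)$ on a dyadic block raises the exponent of $N$ by $(\frac1{a_0}-\frac1a)_++(\frac1{b_0}-\frac1b)_+$. In each of the three possible positions of $\frac1b$, this equals the maximum in \eqref{cond}.
\end{proof}

\begin{cor}\label{C:op}
Let $p<q$ and $\frac1a=\frac2r-\kappa$. Then
\begin{equation}\label{opb}
\|A\|_{p\to q}\lesssim\sup_NN^{\frac1r+\kappa}\Big(\sum_{n\sim N}\|\sigma(n)\|_\op^a\Big)^{\frac1a}
\lesssim\sup_{s>0}s\Big(\sum_{\|\sigma(n)\|_\op>s}n^2\Big)^{\frac1r}.
\end{equation}
If $p\le\frac{10}7$, $q\ge\frac{10}3$ and $\frac1r\ge\frac12$, then for every sequence $\lambda_n\ge0$,
$$\sup\big\{\|A\|_{p\to q}:\|\sigma(n)\|_\op\le\lambda_n\text{ for all }n\big\}\cong\sup_NN^{\frac3r-1}\sum_{n\sim N}\lambda_n,$$
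and the symbol $\lambda_nI$ attains this order of magnitude.
\end{cor}

\begin{proof}
The first inequality is Theorem \ref{T:main} with $b=\infty$. If the last member of \eqref{opb} equals one, then the $j$th largest of the norms $\|\sigma(n)\|_\op$, $n\sim N$, is at most $(N^2j)^{-1/r}$. Since $a<r$, summation over $j\le N$ gives the second inequality. In the last assertion $\kappa=\frac2r-1$ and $a=1$, and the lower bound is \eqref{low2}.
\end{proof}

Away from the end $\frac1b=\kappa_0$ of the segment \eqref{seg}, weak norms suffice.

\begin{thm}\label{T:weak}
Let $1<p\le2\le q<\infty$ and $p<q$. Suppose that $r\le b\le\infty$, $\frac1b>\kappa_0$ and $\frac1a=\frac2r-\frac1b$. Then
$$\|A\|_{p\to q}\lesssim\sup_N\,\sup_{s>0}\,s\,N^{\frac1r}\Big(\sum_{n\sim N,\ d_n(s)>0}d_n(s)^{\frac ab}\Big)^{\frac1a}.$$
\end{thm}

The choice $b=r$ is always allowed and implies \eqref{AR}. The choice $b=\infty$ is allowed when $\kappa_0<0$ and implies \eqref{half}.

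\begin{proof}
By \eqref{LP} and homogeneity we may assume that $A=A_N$ and that the inner sum is at most $s^{-a}$ for all $s$. We must show that $\|A\|_{p\to q}\lesssim N^{1/r}$.

Let first $p<2<q$. We use a summation argument of Bourgain \cite{Bo85}. Write $A=\sum_jA^{(j)}$, where the symbol of $A^{(j)}$ carries the singular values in $(2^j,2^{j+1}]$. For $(\tilde p,\tilde q)$ near $(p,q)$, the exponents $\tilde a=a\tilde r/r$ and $\tilde b=b\tilde r/r$ satisfy \eqref{seg}. Hence
$$\|A^{(j)}\|_{\tilde p\to\tilde q}\lesssim N^{1/\tilde r}2^{j(1-r/\tilde r)}.$$
Let $(p_1,q_1)$ be near $(p,q)$ with $\frac1{p_1}-\frac1{q_1}=\frac1r$. Take $\tilde q=q_1$ and $\frac1{\tilde p}=\frac1{p_1}\pm\varepsilon$. For measurable sets $E,F$ we get
$$|\langle A^{(j)}1_E,1_F\rangle|\lesssim N^{\frac1r}|E|^{1/p_1}|F|^{1/q_1'}\min_\pm\big(N2^{-jr}|E|\big)^{\pm\varepsilon}.$$
Summing in $j$, we see that $A$ has restricted weak type $(p_1,q_1)$ with constant $O(N^{1/r})$. The Marcinkiewicz theorem \cite[Ch.~V]{SW}, applied to two such pairs, gives the strong type $(p,q)$.

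If $p=2$, we use $\|A\|_{2\to q}^2=\|AA^*\|_{q'\to q}$ and apply the case just proved to $AA^*$, with exponents $r/2$, $a/2$, $b/2$. This requires $\frac2b>\max\{1-\frac4q,\frac14-\frac3{2q}\}$. The first bound follows from $\frac1b>\kappa_0\ge\frac12-\frac2q$. The second follows from the first if $q\ge\frac{10}3$, and is trivial otherwise. The case $q=2$ follows by duality.
\end{proof}

\section{Proofs of the theorems of Section \ref{S:HY}}\label{S:proofs}

Fix $n$. Let $\mathcal H_\omega$ be the space of functions $g\mapsto F(g\zeta_\omega)$, where $F$ is a homogeneous holomorphic polynomial of degree $n-1$ on $\CC^2$. These are the matrix coefficients $\langle\pi_n(g)e_\omega,\cdot\,\rangle$. By Schur orthogonality, the orthogonal projection $Q_\omega$ onto $\mathcal H_\omega$ has kernel $nz_\omega^{n-1}$. For $0\le\chi\le1$ on $\Sph$, the operator $P_\chi=n\int\chi(\omega)Q_\omega\,d\omega$ has kernel
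$$\Phi_\chi=n^2\int_{\Sph}\chi(\omega)z_\omega^{n-1}d\omega.$$
For $\chi=1$ it is, by \eqref{coh}, the orthogonal projection $P$ onto the coefficients of $\pi_n$, with kernel $n\sin n\rho/\sin\rho$. In general $0\le P_\chi\le P$.

A \emph{wave with directions in $\tau\subset\Sph$} is a function $u$ together with a representation
$$u=n\int_\tau u_\omega\,d\omega,\quad u_\omega\in\mathcal H_\omega;\qquad\text{we put}\quad m(u)=\Big(n\int_\tau\|u_\omega\|_2^2\,d\omega\Big)^{\frac12}.$$
If $\chi=1$ on $\tau$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{wave}
|\langle u,f\rangle|^2\le m(u)^2\langle P_\chi f,f\rangle,\quad\|u\|_2\le m(u),\quad\|u\|_\infty\le n|\tau|^{\frac12}m(u).
\end{equation}
Operator norms without subscripts are taken on $L^2$.

\begin{lem}\label{L:loc}
If $E\subset G$ has diameter at most $s$, then $\|1_EP1_E\|\lesssim s$. In particular, $\int_E|u|^2\lesssim s\,m(u)^2$ for every wave $u$.
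\end{lem}

\begin{proof}
We may assume that $s\le\pi$ and restrict the kernel of $P$ to $\rho\le s$. The restricted kernel is central. It acts on the coefficients of $\pi_{n'}$ as the scalar $\frac2\pi\int_0^sn\sin n\rho\,\frac{\sin n'\rho}{n'}\,d\rho$. One integration by parts shows that this is $O(s)$.
\end{proof}

The main step is the following bilinear estimate.

\begin{prop}\label{P:bil}
There is an absolute constant $c>0$ with the following property. Let $\omega_1,\omega_2\in\Sph$ and $\theta=|\omega_1-\omega_2|\in[n^{-1/2},1]$. If $u$ and $v$ are waves with directions within $c\theta$ of $\omega_1$ and $\omega_2$ respectively, then
\begin{equation}\label{asym}
\int_G|u|^2|v|^{\frac43}\lesssim(n/\theta^2)^{\frac13}m(u)^2m(v)^{\frac43}.
\end{equation}
Consequently, by symmetry and the Cauchy--Schwarz inequality,
\begin{equation}\label{bil}
\|uv\|_{5/3}\lesssim(n/\theta^2)^{\frac15}m(u)m(v).
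\end{equation}
\end{prop}

We prepare the proof with two lemmas. Assume that $m(v)=1$ and put $k=n\theta^2$. For $j=1,2$ let $\tau_j=\{\omega\in\Sph:|\omega-\omega_j|\le2c\theta\}$. Choose a smooth function $0\le\chi_j\le1$ supported in $\tau_j$, equal to one within $c\theta$ of $\omega_j$, and with derivatives of order $h$ of size $O(\theta^{-h})$. Write $\Phi_j=\Phi_{\chi_j}$, and for $g=e^{\rho\nu}$ put
$$\langle g\rangle=1+n\theta\rho\,(\theta+|\nu\times\omega_1|).$$
Replacing $\omega_1$ by $\omega_2$ changes this by a bounded factor. If $\nu\in\pm\tau_j$, then $\langle g\rangle\cong1+k\rho$. We have
\begin{equation}\label{triv}
|\Phi_j|\lesssim nk,\qquad\|v\|_\infty^2\lesssim nk,\qquad\int_{\rho\le1}\langle g\rangle^{-4}dg\lesssim\frac1{k(n\theta)^2}=\frac1{nk^2}.
\end{equation}
An \emph{amplitude} is a smooth function $\alpha(\rho,\nu)$ for which each derivative $(\rho\partial_\rho)^h(\theta\nabla_\nu)^{h'}\alpha$ is bounded uniformly in all parameters.

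\begin{lem}\label{L:ker}
There are amplitudes $\alpha_j$, supported where $\nu\in\tau_j$, such that for $g=e^{\rho\nu}$ with $\rho\le1$,
$$\Phi_j(g)=\frac n\rho\Big(e^{in\rho}\alpha_j(\rho,\nu)+e^{-in\rho}\,\overline{\alpha_j(\rho,-\nu)}\Big)+O\big(nk\langle g\rangle^{-5}\big).$$
\end{lem}

\begin{proof}
Let $F(\nu,t)$ be the mean of $\chi_j$ over the circle $\omega\cdot\nu=t$. Then
$$\Phi_j(g)=\frac{n^2}2\int_{-1}^1F(\nu,t)(\cos\rho+it\sin\rho)^{n-1}dt.$$
With $\varphi=|\nu\times\omega_j|$, we claim that
\begin{equation}\label{F5}
\int_{-1}^1|\partial_t^5F|\,dt\lesssim\theta^2\big(\theta(\theta+\varphi)\big)^{-5}.
\end{equation}
Indeed, $F(\nu,\cos s)$ is a smooth function of $s$, even about $0$ and $\pi$, whose $h$th derivative is $O(\theta^{-h})$. Also $\partial_t=-(\sin s)^{-1}\partial_s$. If $\varphi\le\theta$, the support lies within $O(\theta)$ of $s=0$ or $s=\pi$, and has length $O(\theta^2)$ in $t$. By evenness each $\partial_t$ costs a factor $\theta^{-2}$. If $\varphi>\theta$, then $\sin s\cong\varphi$ on the support, which has length $O(\theta\varphi)$ in $t$. Each $\partial_t$ costs $(\theta\varphi)^{-1}$, and only a fraction $O(\theta/\varphi)$ of the circle meets $\tau_j$. This proves \eqref{F5}.

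Now integrate by parts five times. By \eqref{F5}, the remaining integral contributes $O\big(nk(n\theta\rho(\theta+\varphi))^{-5}\big)$. The boundary terms at $t=1$ are
$$\frac{n^2}2\sum_{h=0}^4\frac{(-1)^h\,\partial_t^hF(\nu,1)\,e^{i(n+h)\rho}}{n(n+1)\cdots(n+h)(i\sin\rho)^{h+1}}.$$
Those at $t=-1$ are their conjugates with $\nu$ replaced by $-\nu$. Here $\partial_t^hF(\cdot,1)$ is a fixed differential operator of order $2h$ applied to $\chi_j$. So the sum vanishes for $\nu\notin\tau_j$, and for $k\rho\ge1$ it is $\frac n\rho e^{in\rho}$ times an amplitude. We obtain $\alpha_j$ by cutting this amplitude off smoothly between $k\rho=2$ and $k\rho=1$. Wherever $\langle g\rangle\cong1$, which includes all points affected by the cut-off, we use $|\Phi_j|\lesssim nk$ instead.
\end{proof}

\begin{lem}\label{L:key}
Let $0<\delta\le\frac14$ and let $T$ have kernel $K=e^{in\rho}\alpha(\rho,\nu)$, where $\alpha$ is an amplitude supported in $\delta/2\le\rho\le2\delta$, $\nu\in\tau_1$. If $c$ is small enough, then
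$$\big\||v|\,T\,|v|\big\|\lesssim(\delta/k)^{\frac12}.$$
\end{lem}

\begin{proof}
Apply the first inequality in \eqref{wave} to $v$ and $x\mapsto\overline{K(x^{-1}y)f(x)}$, multiply by $|v(y)|^2$ and integrate in $y$. This gives
$$\|v\,T(vf)\|_2^2\le\iint|\Phi_2(x^{-1}x')|\,|\Gamma(x,x')|\,|f(x)|\,|f(x')|\,dx\,dx',$$
where
$$\Gamma(x,x')=\int_G|v(y)|^2K(x^{-1}y)\overline{K(x'^{-1}y)}\,dy.$$
Write $x^{-1}x'=e^{\ell\nu}$. Then $\Gamma=0$ unless $\ell\le4\delta\le1$, and $|\Gamma|\lesssim\delta$ by Lemma \ref{L:loc}. The point is that $\Gamma$ decays in the directions in which $\Phi_2$ does not:
\begin{equation}\label{Gam}
|\Gamma(x,x')|\lesssim\delta(k\ell)^{-4}\qquad\text{if }\nu\in\pm\tau_2.
\end{equation}
Granting this, Lemma \ref{L:ker} and \eqref{triv} give $|\Phi_2\Gamma|\lesssim nk\delta\langle x^{-1}x'\rangle^{-4}$ for all $\nu$. Young's inequality and \eqref{triv} then give $\|vT(vf)\|_2^2\lesssim(\delta/k)\|f\|_2^2$, as required.

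We prove \eqref{Gam} in three steps. Exchanging $x$ and $x'$ if necessary, we assume that $\nu\in\tau_2$. To avoid a clash of notation, we denote the polar coordinates of a variable point $g$ by $\rho(g)$ and $\mu(g)$. We have $\Gamma=\int|v|^2e^{in\phi}\gamma\,dy$, where
$$\phi(y)=\rho(x^{-1}y)-\rho(x'^{-1}y),\qquad\gamma(y)=\alpha(x^{-1}y)\overline{\alpha(x'^{-1}y)}.$$
For $X\in\RR^3$ let $\partial_Xf(g)=\frac d{ds}f(ge^{sX})|_{s=0}$. We extend $\partial_X$, and the dot and cross products, complex linearly to $X\in\CC^3$.

\smallskip
\emph{Step 1: a vector field annihilating $v_\omega\overline{v_{\omega'}}$.} For $\omega,\omega'\in\Sph$ put
$$X=X(\omega,\omega')=\tfrac12(\omega+\omega'-i\,\omega\times\omega').$$
Applying the identity $\omega'\omega=-\omega\cdot\omega'-\omega\times\omega'$ to $\zeta_\omega$, we find that $X\zeta_\omega=i\lambda\zeta_\omega$, where $\lambda=\frac12(1+\omega\cdot\omega')$. By homogeneity, $\partial_Xv_\omega=i\lambda(n-1)v_\omega$. Since $\overline X=X(\omega',\omega)$, also $\partial_{\overline X}v_{\omega'}=i\lambda(n-1)v_{\omega'}$. Therefore
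\begin{equation}\label{ann}
\partial_X(v_\omega\overline{v_{\omega'}})=0.
\end{equation}

\emph{Step 2: the phase is not stationary.} Let $X\in\CC^3$ satisfy $|X-\omega_2|\le10c\theta$. We claim that on the support of $\gamma$, for all $h\ge0$,
\begin{equation}\label{phase}
\operatorname{Re}\delta\partial_X\phi\gtrsim\ell\theta^2,\qquad|(\delta\partial_X)^{h+1}\phi|\lesssim\ell\theta^2,\qquad|(\delta\partial_X)^h\gamma|\lesssim1.
\end{equation}
Put $g_s=e^{-s\nu}x^{-1}y$ for $0\le s\le\ell$. Then $\frac d{ds}\rho(g_s)=-\nu\cdot\mu(g_s)$, so
$$\phi(y)=\int_0^\ell\nu\cdot\mu(g_s)\,ds.$$
In $\RR^4$, the point $g_s$ is a combination of $g_0$ and $g_\ell$ with nonnegative coefficients whose sum lies in $[1,2]$. The cone over $\tau_1$ and the ball $\rho\le2\delta$ are convex. Hence $\mu(g_s)\in\tau_1$ and $\delta\lesssim\rho(g_s)\le2\delta$. As $\partial_X$ is left-invariant, it suffices to study the functions $\nu\cdot\mu$ and $\alpha$ on this region.

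From $\partial_Xg=gX$ we obtain
$$\partial_X\rho=\mu\cdot X,\qquad\partial_X\mu=\cot\rho\;(\mu\times X)\times\mu+\mu\times X,$$
and so
$$\partial_X(\nu\cdot\mu)=\cot\rho\;(\mu\times X)\cdot(\mu\times\nu)+(\nu-X)\cdot(\mu\times X).$$
Both $\mu\times X$ and $\mu\times\nu$ equal $\omega_1\times\omega_2+O(c\theta)$, while $|\omega_1\times\omega_2|\cong\theta$ and $\nu-X=O(c\theta)$. For small $c$ this gives the first bound in \eqref{phase}.

For the other two, write $\rho=\delta\rho'$ and $\mu=\omega_1+\theta\mu'$. Both $\theta^{-1}\mu\times X$ and $\theta^{-2}(1-\nu\cdot\mu)=\frac12\theta^{-2}|\mu-\nu|^2$ are polynomials in $\mu'$ with bounded coefficients. In particular, in the variables $(\rho',\mu')$ the coefficients of the field $\delta\partial_X$ are bounded together with their derivatives. This proves \eqref{phase}.

\smallskip
\emph{Step 3: integration by parts.} Let $L_Xf=-\partial_X\big(f/(in\partial_X\phi)\big)$. By \eqref{ann},
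$$\Gamma=n^2\iint\!\int_Gv_\omega\overline{v_{\omega'}}\,e^{in\phi}\,L^4_{X(\omega,\omega')}\gamma\;dy\,d\omega\,d\omega'.$$
By \eqref{phase}, $L_X^4\gamma=O((k\ell)^{-4})$ on the ball $|X-\omega_2|\le10c\theta$, and it is holomorphic in $X$ there. If $\omega,\omega'\in\RR^3$ lie within $2c\theta$ of $\omega_2$, then $|X(\omega,\omega')-\omega_2|\le5c\theta$. So by Cauchy's estimates each derivative in $(\omega,\omega')$ costs a factor $O(1/\theta)$. Inserting a cut-off and expanding in a Fourier series on $\RR^6$, we get, for $\omega,\omega'$ within $c\theta$ of $\omega_2$,
$$L^4_{X(\omega,\omega')}\gamma=\sum_{j,j'\in\mathbb Z^3}\gamma_{jj'}(y)\,e^{i(j\cdot\omega-j'\cdot\omega')/\theta},\qquad\sum_{j,j'}\|\gamma_{jj'}\|_\infty\lesssim(k\ell)^{-4}.$$
All $\gamma_{jj'}$ are supported within $2\delta$ of $x$. The waves $v^j=n\int e^{ij\cdot\omega/\theta}v_\omega\,d\omega$ have $m(v^j)=1$, and $|\Gamma|\le\sum\int|\gamma_{jj'}||v^j||v^{j'}|$. Lemma \ref{L:loc} now gives \eqref{Gam}.
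\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bil}]
It suffices to bound the integral in \eqref{asym} over a ball $B$ of radius $\frac1{16}$. Choose a real radial $\psi\in C_c^\infty(\RR^4)$ with $\int\psi^2=1$, and put $\eta=\psi*\psi$. For $0<s\le\infty$ define an operator on $L^2(B)$ by
$$T_sf(y)=\int_B\Phi_1(x^{-1}y)\,\eta\Big(\frac{y-x}s\Big)f(x)\,dx.$$
Then $T_\infty=1_BP_{\chi_1}1_B$. For $s<\infty$ we have
$$\langle T_sf,f\rangle=\int_{\RR^4}\langle P_{\chi_1}f_Z,f_Z\rangle\,dZ,\qquad f_Z(x)=\psi(x/s-Z)f(x).$$
So $T_s\ge0$, and $\|T_s\|\lesssim s$ by Lemma \ref{L:loc}.

Let $s<t\le\infty$. The difference $\eta(\frac{y-x}t)-\eta(\frac{y-x}s)$ depends only on $\rho=\rho(x^{-1}y)$. It is $O(\min\{1,\rho/s\})$, and so are its derivatives with respect to $\rho\partial_\rho$. Split the kernel of $T_t-T_s$ smoothly into pieces supported in $\delta/2\le\rho\le2\delta$, with $\delta\le\frac14$ dyadic, and apply Lemma \ref{L:ker}. Each piece gives the restriction to $B$ of an operator
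$$\min\{1,\delta/s\}\Big(\frac n\delta(T+T^*)+R\Big).$$
Here $T$ is as in Lemma \ref{L:key}, and by \eqref{triv} the kernel of $R$ has $L^1$ norm $O(k^{-1}(1+k\delta)^{-1})$. Since $\|v\|_\infty^2\lesssim nk$, we obtain
$$\big\||v|(T_t-T_s)|v|\big\|\lesssim\sum_\delta\min\{1,\delta/s\}\Big(\frac n{\sqrt{k\delta}}+\frac n{1+k\delta}\Big)\lesssim\frac n{\sqrt{ks}}.$$
Lemma \ref{L:int} below now gives
$$\big\||v|^{2/3}T_\infty|v|^{2/3}\big\|\lesssim(n/\sqrt k)^{2/3}=(n/\theta^2)^{1/3}.$$
By \eqref{wave}, $|\langle u,|v|^{2/3}f\rangle|^2\lesssim(n/\theta^2)^{1/3}m(u)^2\|f\|_2^2$ for $f\in L^2(B)$. This proves \eqref{asym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:end}]
For $\tau\subset\Sph$ define the wave
$$\mathcal E_\tau C=n\int_\tau\langle\pi_ne_\omega,C^*e_\omega\rangle\,d\omega,\qquad\text{so that}\quad m(\mathcal E_\tau C)^2=\int_\tau\|C^*e_\omega\|^2d\omega.$$
By \eqref{coh}, $\mathcal E_{\Sph}C=\Tr(\pi_nC)$ and
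\begin{equation}\label{mass}
m(\mathcal E_\tau C)\le\min\big\{n^{-\frac12}\|C\|_{S^2},\ |\tau|^{\frac12}\|C\|_\op\big\}.
\end{equation}
Divide $\Sph$ into finitely many patches of diameter at most one, each bi-Lipschitz to the unit square. It suffices to estimate $\mathcal E_\Omega C$ for one patch $\Omega$. We first show that $u=\mathcal E_\Omega C$ and $v=\mathcal E_\Omega D$ satisfy
\begin{equation}\label{CD}
\|uv\|_{5/3}\lesssim n^{-\frac35}\|C\|_{S^2}\|D\|_{S^2}^{3/5}\|D\|_\op^{2/5}.
\end{equation}
Write $u_\tau=\mathcal E_\tau C$ and $v_\tau=\mathcal E_\tau D$.

\smallskip
\emph{Step 1: Whitney decomposition.} Consider the dyadic squares of $\Omega$ with side $\vartheta\ge n^{-1/2}$. Call two squares of side $\vartheta$ close if their distance is at most $L\vartheta$, where $L$ is a large constant. Let $\mathcal F_\vartheta$ consist of the pairs of side $\vartheta$ which are not close but have close parents. For the smallest $\vartheta$ we also include all close pairs. The products $\tau\times\tau'$ of all these pairs partition $\Omega\times\Omega$, and each square occurs in $O(1)$ pairs.

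Let $(\tau,\tau')\in\mathcal F_\vartheta$, and let $\tilde u,\tilde v$ be any waves with directions within $\vartheta$ of $\tau,\tau'$ respectively. Then
\begin{equation}\label{pair}
\|\tilde u\tilde v\|_{5/3}\lesssim(n/\vartheta^2)^{\frac15}m(\tilde u)m(\tilde v).
\end{equation}
If the pair is not close, this is \eqref{bil}, provided $L$ is large enough. Otherwise $\vartheta\cong n^{-1/2}$, and \eqref{wave} gives $\|\tilde u\|_{10/3}\lesssim n^{1/5}m(\tilde u)$, and likewise for $\tilde v$.

\smallskip
\emph{Step 2: summation at one scale.} We claim that
\begin{equation}\label{scale}
\Big\|\sum_{\mathcal F_\vartheta}u_\tau v_{\tau'}\Big\|_{5/3}\lesssim(n/\vartheta^2)^{\frac15}\Big(\sum_{\mathcal F_\vartheta}\big(m(u_\tau)m(v_{\tau'})\big)^{\frac53}\Big)^{\frac35}.
\end{equation}
Put $\lambda=\exp(-\varepsilon/(n\vartheta^2))$, where $\varepsilon>0$ is a small constant. For $\xi\in\Sph$, say that $f$ has $\xi$-weight $h$ if $f(ge^{s\xi})=e^{ihs}f(g)$. Let $U_\xi$ multiply functions of $\xi$-weight $h$ by $\lambda^{|2n-2-h|}$. This is an average of right translations against a modulated Poisson kernel, so it is a contraction on $L^1$. It is self-adjoint on $L^2$.

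The operator $\int U_\xi^2\,d\xi$ commutes with left and right translations. So it acts on the coefficients of $\pi_{n'}$ as a scalar, namely the mean of $\lambda^{2|2n-2-h|}$ over $h=n'-1,n'-3,\dots,1-n'$. This mean is $O(n\vartheta^2/n')$ if $n'\ge n$, and at most $\lambda^{2n}$ if $n'<n$. In both cases it is $O(\vartheta^2)$. Thus the map $(F_\xi)\mapsto\int U_\xi F_\xi\,d\xi$ has norm at most one on $L^1$ and $O(\vartheta)$ on $L^2$. By interpolation,
\begin{equation}\label{U}
\Big\|\int_{\Sph} U_\xi F_\xi\,d\xi\Big\|_{5/3}\lesssim\vartheta^{\frac45}\Big(\int_{\Sph}\|F_\xi\|_{5/3}^{5/3}\,d\xi\Big)^{\frac35}.
\end{equation}

Now let $(\tau,\tau')\in\mathcal F_\vartheta$ and $\xi\in\tau$. Let $\Lambda$ be the linear map of $\CC^2$ that fixes $\zeta_\xi$ and multiplies $\zeta_{-\xi}$ by $\lambda^{-2}$. Define $u_\tau^\xi$ and $v_{\tau'}^\xi$ by replacing every component $F(g\zeta_\omega)$ of $u_\tau$ and $v_{\tau'}$ by $F(g\Lambda\zeta_\omega)$. This multiplies the part of $\xi$-weight $n-1-2j$ by $\lambda^{-2j}$. Hence
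$$u_\tau v_{\tau'}=U_\xi\big(u^\xi_\tau v^\xi_{\tau'}\big).$$
The vector $\Lambda\zeta_\omega$ is a multiple of $\zeta_{\tilde\omega}$, where $\omega\mapsto\tilde\omega$ is the dilation by $\lambda^{-2}=1+O(\varepsilon)$ in stereographic coordinates centred at $\xi$. For $\omega\in\tau\cup\tau'$ and small $\varepsilon$, this map has Jacobian $\cong1$ and $|\tilde\omega-\omega|\le\vartheta$. Moreover,
$$|\Lambda\zeta_\omega|^2=1+\tfrac14(\lambda^{-4}-1)|\omega-\xi|^2=1+O(1/n).$$
So $u^\xi_\tau$ and $v^\xi_{\tau'}$ are waves to which \eqref{pair} applies, with $m(u_\tau^\xi)\lesssim m(u_\tau)$ and $m(v_{\tau'}^\xi)\lesssim m(v_{\tau'})$. In \eqref{U} we take $F_\xi=|\tau|^{-1}\sum_{\tau'}u^\xi_\tau v^\xi_{\tau'}$ for $\xi\in\tau$, and $F_\xi=0$ outside $\Omega$. Since $|\tau|\cong\vartheta^2$, this gives \eqref{scale}.

\smallskip
\emph{Step 3: summation over scales.} We have $\sum_\tau m(u_\tau)^2=m(u)^2$ at each scale, and likewise for $v$. By H\"older's inequality with $\frac35=\frac12+\frac1{10}$, the last factor in \eqref{scale} is therefore $\lesssim m(u)m(v)^{1/5}\max_{\tau'}m(v_{\tau'})^{4/5}$. Using \eqref{mass}, we get
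\begin{align*}
\|uv\|_{5/3}&\lesssim n^{\frac15}m(u)m(v)^{\frac15}\sum_\vartheta\vartheta^{-\frac25}\min\{\vartheta\|D\|_\op,m(v)\}^{\frac45}\\
&\lesssim n^{\frac15}m(u)m(v)^{\frac35}\|D\|_\op^{2/5}.
\end{align*}
Another application of \eqref{mass} gives \eqref{CD}.

\smallskip
\emph{Step 4: summation over singular values.} Let $s_1\ge s_2\ge\dots$ be the singular values of $C$. Write $C=\sum_{j\ge0}C_j$, where $C_j$ carries the $s_h$ with $2^j\le h<2^{j+1}$. Put $c_j=2^{2j/5}s_{2^j}$ and $f_j=n^{3/10}\mathcal E_\Omega C_j$. Then $\|(c_j)\|_{\ell^{5/2}}\lesssim\|C\|_{S^{5/2}}$, and \eqref{CD} gives
$$\|f_jf_{j'}\|_{5/3}\lesssim2^{(j-j')/10}c_jc_{j'},\qquad j\le j'.$$
Since $|\sum f_j|^{10/3}\le(\sum|f_j|^{5/6})^4$, we conclude that
\begin{align*}
\int_G\Big|\sum_jf_j\Big|^{\frac{10}3}
&\lesssim\sum_{j_1\le j_2\le j_3\le j_4}\|f_{j_1}f_{j_4}\|_{5/3}^{5/6}\,\|f_{j_2}f_{j_3}\|_{5/3}^{5/6}\\
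&\lesssim\sum_{j_1\le j_2\le j_3\le j_4}2^{(j_1-j_4)/12}\sum_{h=1}^4c_{j_h}^{10/3}
\lesssim\sum_jc_j^{10/3}\lesssim\|C\|_{S^{5/2}}^{10/3}.
\end{align*}
This is the required bound for $\mathcal E_\Omega C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:HY}]
By monotonicity of the norms, it is enough to prove \eqref{HY} when $\frac1a=\frac2{p'}-\frac1b$ and $\frac1{p'}\le\frac1b\le\beta(p)$. The corresponding points $(\frac1{p'},\frac1b)$ lie in the triangle with vertices $(0,0)$, $(\frac12,\frac12)$ and $(\frac3{10},\frac35)$. At these vertices \eqref{HY} is, respectively, the bound $\|\widehat f(n)\|_\op\le\|f\|_1$, the Plancherel identity, and \eqref{HYend}. Complex interpolation of weighted $\ell^a(S^b)$ spaces gives the whole triangle.

Conversely, \eqref{HY} implies by duality that
$$\|A\|_{p\to\infty}\lesssim\Big(\sum_n\big(n^{\frac1p}\|\sigma(n)\|_{S^{b'}}\big)^{a'}\Big)^{\frac1{a'}}.$$
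For $q=\infty$ we have $r=p$ and $\kappa=1-\beta(p)$. So parts (ii), (iv) and (iii) of Proposition \ref{P:ex} give the three stated conditions.
\end{proof}

\section{An interpolation lemma}\label{S:int}

It remains to prove the lemma used for Proposition \ref{P:bil}. Optimising in $s$, as in \cite{Bo85}, gives the required bound on each level set of $V$. Positivity then allows us to add up the level sets without a logarithmic loss.

\begin{lem}\label{L:int}
Let $V\ge0$ be a bounded measurable function, and let $T_s$, $0<s\le\infty$, be bounded positive semidefinite operators on $L^2$. Suppose that
$$\|T_s\|\le s,\qquad\|V(T_t-T_s)V\|\le Ms^{-\frac12}\qquad(0<s<t\le\infty).$$
Then $\|V^{2/3}T_\infty V^{2/3}\|\lesssim M^{2/3}$.
\end{lem}

\begin{proof}
Rescaling $V$, we may assume that $M=1$. Let $E_j$ be multiplication by the indicator of $\{2^j<V\le2^{j+1}\}$. Then
$$\|E_j(T_t-T_s)E_h\|\le2^{-j-h}s^{-\frac12}.$$
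Taking $h=j$ and $s=2^{-4j/3}$, we get $\|E_jT_tE_j\|\le2\cdot2^{-4j/3}$ for $t>s$. For $t\le s$ this bound is trivial. By positivity, $\|E_jT_t^{1/2}\|\lesssim2^{-2j/3}$ for all $t$. Hence, for every $s>0$,
$$\|E_jT_\infty E_h\|\le\|E_jT_s^{1/2}\|\,\|T_s^{1/2}\|+2^{-j-h}s^{-\frac12}\lesssim2^{-\frac23j}s^{\frac12}+2^{-j-h}s^{-\frac12}.$$
For $h\le j$ we choose $s=2^{-j/3-h}$, and for $h>j$ we take adjoints. This gives
$$2^{\frac23(j+h)}\|E_jT_\infty E_h\|\lesssim2^{-|j-h|/6}.$$
The $E_j$ are mutually orthogonal projections, so Schur's test finishes the proof.
\end{proof}

\end{document}
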